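\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\tH}{\widetilde H}
\newcommand{\tX}{\widetilde X}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
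\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}

\title[Spanning families and mixed Hodge numbers]{Spanning families of perfect complexes and the mixed Hodge numbers of singular Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Konovalov's theorem that complex projective Fourier--Mukai partners have the same mixed Hodge numbers if they are normal surfaces, threefolds with rational singularities and the same irregularity, or rational homology fourfolds with the same $h^{0,1}$ and $h^{0,2}$. We show that the cohomology of any projective variety is spanned by the K\"unneth coefficients of the Chern character of one explicit family of perfect complexes. It follows that an equivalence acts on cohomology as it does in the smooth case, by an isometry which respects mixed Hodge structures up to Tate twists.
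\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A derived equivalence between smooth projective complex varieties induces an isomorphism of their rational cohomology. This isomorphism mixes degrees, but it preserves the Mukai pairing and, up to Tate twists, the Hodge structures \cite{Muk87,Cal05}; see \cite[Section~5.2]{Huy06}. A conjecture attributed to Kontsevich asserts that the individual Hodge numbers agree as well. It has been settled through dimension four \cite{PS11,Abu17,Ant26}, with partial results beyond \cite{Abu26}. For singular varieties one can ask the same question about the mixed Hodge numbers
\[
h_n^{a,b}(X):=\dim_\bbC\Gr_F^a\Gr^W_{a+b}H^n(X,\bbC).
\]

Our purpose is to give a simple proof of the following result of A.~Konovalov (Theorems~\ref{thmsurfaces}, \ref{thmthreefolds}, and~\ref{thmfourfolds}).

\begin{theorem}[{\cite[Theorem~1.1]{Kon26}}]\label{thmmain}
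Suppose that the connected projective complex varieties $X$ and $Y$ are Fourier--Mukai partners and that one of the following holds:
\begin{enumerate}
\item both are normal surfaces;
\item both are threefolds with rational singularities, and $h^1(X,\cO_X)=h^1(Y,\cO_Y)$;
\item both are rational homology manifolds of complex dimension four, $h_1^{0,1}(X)=h_1^{0,1}(Y)$, and $h_2^{0,2}(X)=h_2^{0,2}(Y)$.
\end{enumerate}
Then $h_n^{a,b}(X)=h_n^{a,b}(Y)$ for all $n,a,b$.
\end{theorem}

As in \cite{Kon26}, being Fourier--Mukai partners means that there is a $\bbC$-linear equivalence $\Perf(X)\simeq\Perf(Y)$ of enhanced categories.

Konovalov's proof first extends cdh-sheafified Hochschild homology to arbitrary linear stable categories, by means of topological cyclic homology and Efimov's work on localizing motives. It then draws on the topological K-theory of categories, due to Blanc and Moulinos, and, for threefolds, on results of Park--Popa. None of these is needed here. We show instead that the statement recalled in the first paragraph holds for arbitrary singularities.

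\medskip

For $i\in\bbZ$, consider the mixed Hodge structure
\[
\tH^i(X):=\bigoplus_{j\in\bbZ}H^{i+2j}(X,\bbQ)(j).
\]
When $X$ is projective it carries an \emph{Euler pairing}, defined in Subsection~\ref{secEuler}, which on Chern characters of perfect complexes is the Euler form $\sum_k(-1)^k\dim\mathrm{Ext}^k(-,-)$.

\begin{theorem}\label{thmisometry}
Let $X$ and $Y$ be projective complex varieties. An equivalence $\Perf(X)\simeq\Perf(Y)$ induces, for every $i$, an isomorphism of mixed Hodge structures $\tH^i(X)\simeq\tH^i(Y)$ which preserves the Euler pairings.
\end{theorem}

The proof in the smooth case uses the Chern character of $\cO_\Delta$, which is not a perfect complex when $X$ is singular. Our main observation is that $\cO_\Delta$ has a substitute. If $X\subset\bbP^N$ is the zero locus of a section $f$ of a vector bundle, consider the family of affine quadrics
\[
T=\{(x,s,t):\ s(f(x))=t(1-t)\}\longrightarrow\bbP^N.
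\]
The structure sheaf of the diagonal of $\bbP^N$, pulled back to $X\times T$, splits into two perfect complexes, supported at $t=0$ and $t=1$. The K\"unneth coefficients of the Chern character of the first one span $H^*(X,\bbQ)$ (Theorem~\ref{thmspanning}). Each assertion of Theorem~\ref{thmisometry} can be tested on these coefficients, where it follows from Riemann--Roch.

Theorem~\ref{thmisometry} already separates the weights, so for Theorem~\ref{thmmain} it remains to separate the degrees. This is done by the radical of the Euler pairing in dimensions two and three, and by its signature in dimension four. The fourfold case uses the Hodge--Riemann relations for intersection cohomology, as it does in \cite{Kon26}. The other two cases need only classical and mixed Hodge theory.

\medskip

Several of the ideas are borrowed. Konovalov was the one to extract information from the failure of Poincar\'e duality, and our radical plays the role of his topological defect numbers. The signature argument appeared in \cite{Ant26}; it was carried out on a single diagonal of the Hodge diamond in \cite{Abu26} and for rational homology manifolds in \cite{Kon26}. Proposition~\ref{propRR} is a case of the singular Riemann--Roch theorems of \cite{BFM75,FM81}, for which we give a direct proof. The variety $T$ is a relative form of the quadrics used as models of spheres in \cite{ADF17}. We know of no earlier reference for Theorem~\ref{thmspanning} or for the singular case of Theorem~\ref{thmisometry}, although the compatibility with mixed Hodge structures is what the motivic realization of dg-categories \cite{BRTV18} leads one to expect. We do not reprove the constructions of \cite{Kon26} for general categories, which have other uses.

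\subsubsection*{Structure of the paper}

Section~2 lists the standard facts we use. Section~3 constructs the family on $X\times T$, Section~4 proves Theorem~\ref{thmisometry}, and Section~5 deduces Theorem~\ref{thmmain}.

\subsubsection*{Conventions}

Schemes are quasi-projective over $\bbC$, and a variety is a reduced scheme. In Sections~2--4, pullbacks, pushforwards, duals, and tensor products of complexes are derived. The projection of a product onto $T$ is denoted by $p_T$.

Cohomology is singular cohomology of the complex points, with rational coefficients by default, and $H^*_Z(V):=H^*(V,V\setminus Z)$. A Tate twist shifts the filtrations and leaves the rational vector space unchanged.

A projective variety $X$ comes with a chosen embedding $\iota:X\hookrightarrow P=\bbP^N$, and $\eta\in H^2(X)$ is the hyperplane class.

\section{Recollections}

We collect here the background on kernels, Chern characters, and mixed Hodge structures. Nothing in this section is new.

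\subsection{Fourier--Mukai functors in families}\label{secFM}

Let $X,Y$ be projective varieties. A kernel $\cK\in\Dqc(X\times Y)$ defines, for each scheme $T$, a functor
\[
\Phi_T:\Dqc(X\times T)\longrightarrow\Dqc(Y\times T),\qquad
\Phi_T(\cE)=p_{Y\times T*}(p_{X\times T}^*\cE\otimes p_{X\times Y}^*\cK).
\]
We write $\Phi$ when $T$ is a point. These functors commute with flat pullback in $T$ and with tensoring by complexes pulled back from $T$. Their composition is given by convolution of kernels.

By \cite[Theorem~8.9]{Toe07}, each colimit-preserving $\bbC$-linear functor between the enhancements of $\Dqc(X)$ and $\Dqc(Y)$ has a kernel, unique up to isomorphism. These enhancements are the ind-completions of $\Perf(X)$ and $\Perf(Y)$. So an equivalence $\Phi:\Perf(X)\to\Perf(Y)$ and its inverse $\Psi$ have kernels whose convolution in either order is $\cO_\Delta$. Hence $\Phi_T$ and $\Psi_T$ are mutually inverse for every $T$. They preserve perfect complexes, since these are the compact objects. For $\cE,\cF\in\Perf(X\times T)$ we then have
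\begin{equation}\label{eqrelHom}
p_{T*}(\cE^\vee\otimes\cF)\simeq p_{T*}\bigl((\Phi_T\cE)^\vee\otimes\Phi_T\cF\bigr),
\end{equation}
because both sides represent the functor $\cG\mapsto\Hom(\cE\otimes p_T^*\cG,\cF)$ on $\Dqc(T)$.

\subsection{Chern characters}\label{secch}

A perfect complex $\cA$ on a scheme $V$ is represented by a bounded complex of vector bundles. If it is acyclic outside a closed subset $Z$, the difference bundle construction gives a \emph{local Chern character} $\ch_Z(\cA)\in H^{\mathrm{ev}}_Z(V)$; see \cite{Ive76} and \cite[Chapter~I]{BFM75}. This class depends only on the quasi-isomorphism class of $\cA$, commutes with pullback, and maps to $\ch(\cA)\in H^*(V)$. For a vector bundle $\cE$ on $V$ it satisfies
\begin{equation}\label{eqmodule}
\ch_Z(\cE\otimes\cA)=\ch(\cE)\cdot\ch_Z(\cA).
\end{equation}
The action of $H^*(V)$ on $H_Z^*(V)$ factors through an action of $H^*(Z)$, also compatible with pullback: one extends a class to a neighbourhood of $Z$ and uses excision.

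Let $P=\bbP^N$ and let $S$ be a scheme. By Beilinson's resolution of the diagonal \cite{Bei78}, any $\cA\in\Dqc(P\times S)$ is an iterated extension of the complexes
\begin{equation}\label{eqBeilinson}
\Omega_P^m(m)[m]\boxtimes p_{S*}(\cA(-m)),\qquad 0\le m\le N.
\end{equation}
If $\cA$ is perfect, so are these pushforwards, and the Hirzebruch--Riemann--Roch formula on $P$, applied to each term, gives
\begin{equation}\label{eqRRP}
\ch(p_{S*}\cA)=\int_P\td(P)\ch(\cA).
\end{equation}
Here $\int_P:H^*(P\times S)\to H^*(S)$ is integration over the first factor. We apply it to classes with supports by first forgetting the supports.

\subsection{Mixed Hodge structures}\label{secMHS}

The cohomology of a scheme $V$ has a functorial mixed Hodge structure, compatible with cup products and the K\"unneth isomorphism. Mixed Hodge structures form an abelian category, and their morphisms are strict for both filtrations \cite{Del71,Del74}.

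For $\cE\in\Perf(V)$, the component $\ch_k(\cE)$ is a \emph{Hodge class}, meaning that it defines a morphism $\bbQ\to H^{2k}(V)(k)$. Indeed, a vector bundle is globally generated after a twist, so it is pulled back from the product of a Grassmannian and a projective space, on which all classes are Hodge classes.

\section{Spanning families}

This section contains the main construction. It provides a perfect complex which does for a singular variety what $\cO_\Delta$ does for a smooth one.

\begin{defi}\label{defspanning}
A \emph{family} on a projective variety $X$ is a perfect complex $\cE$ on $X\times T$, for some scheme $T$. Choose a homogeneous basis $(\tau_r)$ of $H^*(T)$ and write
\begin{equation}\label{eqcoefficients}
\ch(\cE)=\sum_r a_r\times\tau_r,\qquad a_r\in H^*(X).
\end{equation}
We call the family \emph{spanning} if the coefficients $a_r$ span $H^*(X)$.
\end{defi}

For a closed oriented manifold $M$, let $\theta_M\in H^*_\Delta(M\times M)$ be the Thom class of the diagonal. Its image in $H^*(M\times M)$ is $\sum_k e_k\times e_k'$, where $(e_k)$ and $(e'_k)$ are two bases of $H^*(M)$ \cite[Theorem~11.11]{MS74}. We will apply this to the double of a neighbourhood of $X$ in $P$.

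\begin{theorem}\label{thmspanning}
Every projective variety $X$ has a spanning family.
\end{theorem}

\begin{proof}
\emph{The family.} Write $X\subset P$ as the zero locus of a section $f$ of a vector bundle $B$, for instance a sum of line bundles. Define a hypersurface in the total space of $B^\vee\oplus\cO_P$ by
\[
T=\{(x,s,t):\ x\in P,\ s\in B_x^\vee,\ t\in\bbC,\ s(f(x))=t(1-t)\},
\]
and let $g:T\to P$ be the projection. Since $P$ is smooth, $\cO_\Delta$ is perfect on $P\times P$. Its pullback $(\iota\times g)^*\cO_\Delta$ is a perfect complex on $X\times T$, supported on $X\times_PT$. There $f$ vanishes, so $X\times_PT$ is the disjoint union of two closed sets $Z_0$ and $Z_1$, on which $t=0$ and $t=1$ respectively. The complex splits accordingly. Let $\cE$ be the summand supported on $Z_0$.

\smallskip
\emph{A closed manifold in $T$.} Choose a Hermitian metric on $B$ and put $\rho=|f|^2$. The pair $(P,X)$ can be triangulated, so some neighbourhood of $X$ retracts onto $X$. Multiply the metric by a large constant, so that this neighbourhood contains $\{\rho\le1/4\}$. By Sard's theorem we may also arrange that $1/4$ is a regular value of $\rho$. Then
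\[
M=\{(x,t)\in P\times\bbR:\ \rho(x)=t(1-t)\}
\]
is a compact regular level set, hence a closed orientable manifold. Its open subset $M_0=\{t<1/2\}$ projects diffeomorphically onto $\{\rho<1/4\}\subset P$, and we orient $M$ compatibly with this projection. Consider the continuous maps
\[
j:X\to M,\quad x\mapsto(x,0),\qquad\qquad
\mu:M\to T,\quad (x,t)\mapsto(x,f(x)^\dagger,t),
\]
where $f(x)^\dagger\in B_x^\vee$ is the Hermitian product with $f(x)$. The retraction gives a left inverse of $j$, so $j^*:H^*(M)\to H^*(X)$ is surjective.

\smallskip
\emph{The Chern character on $X\times M$.} By the Thom isomorphism, on $P\times P$ we have $\ch_\Delta(\cO_\Delta)=(u\times1)\,\theta_P$ for some $u\in H^*(P)$. Formula \eqref{eqRRP} for the first projection reads $1=u\td(P)$, so $u$ is invertible.

The preimage of $Z_0$ in $X\times M$ is the graph $\Gamma$ of $j$. We claim that
\begin{equation}\label{eqgraph}
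(\id\times\mu)^*\ch_{Z_0}(\cE)=(\iota^*u\times1)\cdot(j\times\id)^*\theta_M
\quad\text{in }H^*_\Gamma(X\times M).
\end{equation}
By excision, it is enough to check this on $X\times M_0$. This set maps into the complement of $Z_1$, where $\cE$ coincides with $(\iota\times g)^*\cO_\Delta$. Identify $M_0$ with an open subset of $P$. Then $j$ becomes $\iota$, and $\theta_M$ and $\theta_P$ agree on $M_0\times M_0$. So both sides are the restriction of $(u\times1)\,\theta_P$, which proves the claim.

Forgetting supports in \eqref{eqgraph}, we obtain
\[
\sum_r a_r\times\mu^*\tau_r=\sum_k(\iota^*u\cdot j^*e_k)\times e_k'.
\]
Therefore the span of the $a_r$ contains $\iota^*u\cdot j^*H^*(M)=H^*(X)$.
\end{proof}

\section{The action of a Fourier--Mukai functor on cohomology}

In the first subsection, we attach to a Fourier--Mukai functor a linear map on cohomology which computes its effect on Chern characters of families. In the second, we evaluate this map on a spanning family and obtain Theorem~\ref{thmisometry}.

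\subsection{Riemann--Roch for families}

We first extend \eqref{eqmodule} to bundles which are defined only on the support.

\begin{lemma}\label{lemmodule}
Let $\iota:Z\hookrightarrow V$ be a closed subscheme, $\cE$ a vector bundle on $Z$, and $\cF\in\Dqc(Z)$ a complex such that $\iota_*\cF$ is perfect. Then $\iota_*(\cE\otimes\cF)$ is perfect, and
\[
\ch_Z\bigl(\iota_*(\cE\otimes\cF)\bigr)=\ch(\cE)\cdot\ch_Z(\iota_*\cF).
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\cE$ is locally trivial. If $\cE$ extends to a vector bundle on $V$, the second follows from \eqref{eqmodule} and the projection formula.

Both sides commute with flat pullback, so we may replace $V$ by any flat $V$-scheme for which the pullback on $H^*_Z(V)$ is an isomorphism. We do this twice. By Jouanolou's lemma \cite[Lemme~1.5]{Jou73}, some bundle of affine spaces over $V$ has affine total space, so we may assume that $V$ is affine. For affine $V$ there is an \'etale map $V'\to V$, with $V'$ affine and $Z\times_VV'\simeq Z$, such that $\cE$ extends to a vector bundle on $V'$ \cite[Tag~07M5]{Stacks}. This map is a local homeomorphism and an isomorphism over $Z$, so it does not change $H_Z^*(V)=\mathbb H^*(Z,\iota^!\bbQ)$.
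\end{proof}

\begin{prop}\label{propRR}
Let $X,Y$ be projective varieties, and let $\cK\in\Dqc(X\times Y)$ be a kernel whose functor $\Phi$ preserves perfect complexes. There is a parity-preserving linear map $\varphi:H^*(X)\to H^*(Y)$ such that, for every family $\cE\in\Perf(X\times T)$, the complex $\Phi_T\cE$ is perfect and
\begin{equation}\label{eqRR}
\ch(\Phi_T\cE)=(\varphi\otimes\id)\ch(\cE).
\end{equation}
\end{prop}

\begin{proof}
We also write $\iota$ for the base changes of $X\hookrightarrow P$. The complexes $p_{Y*}(\iota_*\cK(-m))=\Phi(\cO_X(-m))$ are perfect, so $\iota_*\cK$ is perfect on $P\times Y$ by \eqref{eqBeilinson}. Put
\[
\kappa=\ch_{X\times Y}(\iota_*\cK)\in H^{\mathrm{ev}}_{X\times Y}(P\times Y),
\qquad
\varphi(a)=\int_P\td(P)\,\bigl(p_X^*a\cdot\kappa\bigr).
\]
By additivity we may assume that $\cE$ is a vector bundle. Apply Lemma~\ref{lemmodule} to $X\times Y\times T\subset P\times Y\times T$ and to the pullbacks of $\cE$ and $\cK$. It shows that $\iota_*(\cE\otimes\cK)$ is perfect, with local Chern character $\sum_r(p_X^*a_r\cdot\kappa)\times\tau_r$ in the notation \eqref{eqcoefficients}. The pushforward of this complex to $Y\times T$ is $\Phi_T\cE$, so \eqref{eqRRP} gives \eqref{eqRR}.
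\end{proof}

\subsection{Hodge structures and the Euler pairing}\label{secEuler}

By Theorem~\ref{thmspanning}, property \eqref{eqRR} determines $\varphi$ uniquely. It also has the following consequence.

\begin{prop}\label{propHodge}
For every $i$, the map $\varphi:\tH^i(X)\to\tH^i(Y)$ is a morphism of mixed Hodge structures.
\end{prop}

\begin{proof}
Let $\cE\in\Perf(X\times T)$ be a spanning family. The K\"unneth components of $\ch(\cE)$ are Hodge classes, so contraction with $\ch(\cE)$ is a morphism of mixed Hodge structures
\[
c_\cE:\tH^{-i}(T)^*\longrightarrow\tH^i(X).
\]
It is surjective because $\cE$ is spanning. By strictness, both filtrations on $\tH^i(X)$ are the images of those on the source. By \eqref{eqRR}, $\varphi\circ c_\cE$ is the morphism $c_{\Phi_T\cE}$. Hence $\varphi$ preserves both filtrations.
\end{proof}

Let $\chi_X:H^*(X)\to\bbQ$ be the map $\varphi$ obtained when $Y$ is a point and $\cK=\cO_X$. It vanishes in odd degrees and satisfies
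\begin{equation}\label{eqchi}
\ch(p_{T*}\cE)=(\chi_X\otimes\id)\ch(\cE).
\end{equation}
For a class $a$ of degree $k$, put $a^\vee=(-1)^{k(k-1)/2}a$, and extend linearly. Then $(ab)^\vee=b^\vee a^\vee$ and $\ch(\cE^\vee)=\ch(\cE)^\vee$.

\begin{defi}
The \emph{Euler pairing} on $H^*(X)$ is $\langle a,b\rangle=\chi_X(a^\vee b)$.
\end{defi}

By Proposition~\ref{propHodge} for $\chi_X$, this pairing is a morphism of mixed Hodge structures $\tH^i(X)\otimes\tH^i(X)\to\bbQ(-i)$.

Suppose that $X$ is irreducible of dimension $n$, so that $\eta^n$ spans $H^{2n}(X)$. By \eqref{eqchi}, $\chi_X(e^{m\eta})$ is the Hilbert polynomial of $X$. Its leading coefficient shows that $\chi_X(\eta^n)=\deg X=\int_X\eta^n$. Thus, for $a\in H^k(X)$ and $b\in H^l(X)$,
\begin{equation}\label{eqtriangular}
\langle a,b\rangle=0\quad\text{if }k+l>2n,
\qquad\qquad
\langle a,b\rangle=\int_Xa^\vee b\quad\text{if }k+l=2n.
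\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmisometry}]
Let $\Phi,\Psi$ be the equivalence and its inverse, and let $\varphi,\psi$ be the associated maps on cohomology. They are morphisms of mixed Hodge structures by Proposition~\ref{propHodge}. Take a spanning family $\cE\in\Perf(X\times T)$ with coefficients $a_r$.

Since $\Psi_T\Phi_T\cE\simeq\cE$, formula \eqref{eqRR} gives $\psi\varphi(a_r)=a_r$ for all $r$. So $\psi\varphi=\id$, and by symmetry $\varphi\psi=\id$.

Let $\cE_1,\cE_2$ be the two pullbacks of $\cE$ to $T\times X\times T$. Then
\[
\ch(\cE_1^\vee\otimes\cE_2)=\sum_{r,s}\tau_r^\vee\times(a_r^\vee a_s)\times\tau_s.
\]
We apply \eqref{eqchi} over $T\times T$. Reordering the factors introduces no signs, because $\chi_X$ vanishes on odd classes, and we get
\[
\ch\bigl(p_{T\times T*}(\cE_1^\vee\otimes\cE_2)\bigr)=\sum_{r,s}\langle a_r,a_s\rangle\,\tau_r^\vee\times\tau_s.
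\]
The same formula holds for the family $\Phi_T\cE$, whose coefficients are $\varphi(a_r)$. By \eqref{eqrelHom} over $T\times T$, the two left-hand sides are equal. Hence $\langle\varphi(a_r),\varphi(a_s)\rangle=\langle a_r,a_s\rangle$ for all $r,s$, and $\varphi$ is an isometry.
\end{proof}

\begin{remark}
The Du Bois--Hochschild number $\sum_{2a-n=i}h_n^{a,b}(X)$ of \cite{Kon26} is the dimension of $\Gr_F^0\tH^{-i}(X)_\bbC$. Also, $H^n(X)$ is pure of weight $n$ for all $n$ exactly when $\tH^i(X)$ is pure of weight $i$ for $i=0,1$. So, for complex projective varieties, Theorem~\ref{thmisometry} recovers the derived invariance of these numbers and of purity, both proved in \cite{Kon26}.
\end{remark}

\section{Mixed Hodge numbers of partners in dimensions two, three, and four}

We now deduce Theorem~\ref{thmmain}. The first subsection treats surfaces and threefolds together and separates the two degrees adjacent to the middle one. The other three finish the three cases. All varieties in this section are irreducible, so in dimension $n$ we have $H^0=\bbQ$ and $H^{2n}=\bbQ(-n)$.

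\subsection{The radical of the Euler pairing}

In this subsection $X$ is a connected normal projective variety of dimension $n=2$ or $3$, with rational singularities if $n=3$. Fix a projective resolution $\pi:\tX\to X$ which is an isomorphism over the smooth locus.

\begin{lemma}\label{lemlefschetz}
The map $\pi^*$ is injective on $H^{n-1}(X)$, and for $n=3$ it is bijective on $H^1(X)$. The form $(a,b)\mapsto\int_Xab\,\eta$ on $H^{n-1}(X)$ is nondegenerate.
\end{lemma}

\begin{proof}
By normality the fibres of $\pi$ are connected, so $\pi_*\bbZ=\bbZ$. The exponential sequence on $\tX$ gives an exact sequence of sheaves in the analytic topology
\[
\cO_X\xrightarrow{\exp}\cO_X^\times\longrightarrow R^1\pi_*\bbZ\longrightarrow R^1\pi_*\cO_{\tX},
\]
whose first map is surjective. So $R^1\pi_*\bbZ=0$ when the singularities are rational. The assertions about $\pi^*$ now follow from the Leray spectral sequence. In particular, $H^{n-1}(X)$ is pure of weight $n-1$.

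The kernel $R_0$ of the form is a rational Hodge substructure. A class of type $(n-1,0)$ in $R_0\otimes\bbC$ pulls back to a holomorphic form $\alpha$ on $\tX$ with $\int\alpha\wedge\bar\alpha\wedge\omega=0$, where $\omega$ is the pullback of the Fubini--Study form. Since $\omega$ is positive on a dense open set, $\alpha=0$. This proves that $R_0=0$ if $n=2$, and that $R_0$ has type $(1,1)$ if $n=3$.

For $n=3$ we finish with a classical argument (cf.\ \cite[Appendix~B]{Kle05}). Let $a\in R_0$, so that $\int_Xa\eta^2=\int_Xa^2\eta=0$, and let $C\subset X$ be an irreducible curve. For large $m$, the hypersurfaces of degree $m$ through $C$ embed $X\setminus C$. By Bertini's theorem a general one cuts out an irreducible surface $S\subset X$ containing $C$, of class $m\eta\cap[X]$. On a resolution $\widetilde S$ we have $\eta^2>0$ and $a\eta=a^2=0$, so $a|_{\widetilde S}=0$ by the Hodge index theorem. Some curve in $\widetilde S$ maps onto $C$, hence $\int_Ca=0$. Thus $\pi^*a$ is a rational $(1,1)$-class, that is, the class of a $\bbQ$-divisor, and it has degree zero on every curve in $\tX$. For $\bbQ$-divisors on a smooth projective variety, numerical and homological equivalence agree. So $\pi^*a=0$ and $a=0$.
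\end{proof}

\begin{prop}\label{propradical}
Let $X$ and $Y$ be Fourier--Mukai partners of dimension $n$, both as above. Then they have the same mixed Hodge numbers in degrees $n-1$ and $n+1$.
\end{prop}

\begin{proof}
Write $H=\tH^{n-1}(X)=L\oplus U$, where $L$ collects the degrees below $n$ and $U$ those above $n$:
\[
\begin{array}{c|c|c}
n&L&U\\\hline
2&H^1(X)&H^3(X)(1)\\
3&\bbQ(-1)\oplus H^2(X)&H^4(X)(1)\oplus\bbQ(-1)
\end{array}
\]
The radical $R=\{b\in H:\langle H,b\rangle=0\}$ is a mixed Hodge substructure. We claim that
\begin{equation}\label{eqradical}
H/R\simeq L\oplus L.
\end{equation}

Let $\ell:L\to U$ be the morphism of mixed Hodge structures which multiplies $H^k(X)$ by $\eta^{n-k}$. By \eqref{eqtriangular}, the forms $\langle a,\ell b\rangle$ and $\langle\ell a,b\rangle$ on $L$ are block triangular with diagonal blocks $\pm\int_Xab\,\eta^{n-k}$. These blocks are nondegenerate, by Lemma~\ref{lemlefschetz} for $k=n-1$ and because $\deg X>0$ for $k=0$. So $\ell$ is injective, and $L$ and $\ell L$ pair perfectly in either order. Also $\langle U,U\rangle=0$ by \eqref{eqtriangular}.

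It follows that the Euler pairing is nondegenerate on $L\oplus\ell L$, which therefore meets $R$ trivially. On the other hand, any $b\in U$ can be corrected by an element of $\ell L$ so that $\langle L,b\rangle=0$, and it then lies in $R$. Thus $H=L\oplus\ell L\oplus R$, which proves \eqref{eqradical}.

By Theorem~\ref{thmisometry}, the mixed Hodge structures $H$ and $H/R$ are the same for $X$ and $Y$. By \eqref{eqradical} the Hodge numbers of $L$ agree, and by subtraction so do those of $U$.
\end{proof}

\subsection{Normal surfaces}

Here only the middle degree is left.

\begin{theorem}\label{thmsurfaces}
Theorem~\ref{thmmain} holds in case \textup{(1)}.
\end{theorem}

\begin{proof}
Proposition~\ref{propradical} covers degrees $1$ and $3$. For degree $2$, apply Theorem~\ref{thmisometry} to $\tH^2(X)=H^2(X)\oplus\bbQ(-1)^{\oplus2}$.
\end{proof}

\subsection{Threefolds with rational singularities}

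In this case the irregularity accounts for degrees $1$ and $5$.

\begin{theorem}\label{thmthreefolds}
Theorem~\ref{thmmain} holds in case \textup{(2)}.
\end{theorem}

\begin{proof}
Proposition~\ref{propradical} covers degrees $2$ and $4$. By Theorem~\ref{thmisometry} applied to
\[
\tH^3(X)=H^1(X)(-1)\oplus H^3(X)\oplus H^5(X)(1),
\]
it is enough to show that $q=h^1(X,\cO_X)$ determines the Hodge numbers of $H^1(X)$ and $H^5(X)$. The singularities are rational, so $q=h^1(\tX,\cO_{\tX})$, and $q$ determines the Hodge numbers of $H^1(\tX)$ and $H^5(\tX)$. We know from Lemma~\ref{lemlefschetz} that $H^1(X)\simeq H^1(\tX)$. It remains to see that $\pi^*$ is bijective on $H^5(X)$.

Let $Z$ be the singular locus and $D=\pi^{-1}(Z)$. Since $\dim Z\le1$, we have $H^5(X)\simeq H^5(X,Z)\simeq H^5(\tX,D)$. This gives an exact sequence
\[
H^4(\tX)\longrightarrow H^4(D)\longrightarrow H^5(X)\xrightarrow{\pi^*}H^5(\tX)\longrightarrow0.
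\]
The exceptional prime divisors form a basis of $H_4(D)$. They stay independent in $H_4(\tX)$, because a numerically trivial exceptional divisor is zero by the negativity lemma \cite[Lemma~3.39]{KM98}. Dually, the first map in the sequence is surjective, so $\pi^*$ is bijective.
\end{proof}

\begin{remark}
Rational mixed Hodge structures have finite length, so they satisfy the Krull--Schmidt theorem. We may therefore halve and subtract isomorphism classes, rather than Hodge numbers, in the arguments above. This gives isomorphisms of mixed Hodge structures $H^k(X)\simeq H^k(Y)$ for all $k$ in case~(1), and for even $k$ in case~(2). The latter do not require the hypothesis on the irregularity.
\end{remark}

\subsection{Rational homology fourfolds}

The cohomology of a connected projective rational homology manifold $X$ coincides with its intersection cohomology. Consequently $H^k(X)$ is pure of weight $k$, and Poincar\'e duality, the hard Lefschetz theorem for $\eta$, and the Hodge--Riemann relations hold as on a smooth projective variety \cite[Theorem~2.2.3]{dCM05}. The top cohomology is then one-dimensional, so $X$ is irreducible. For a fourfold the only possibly nonzero mixed Hodge numbers are $h^{p,q}:=h_{p+q}^{p,q}$, and $h^{p,q}=h^{q,p}=h^{4-p,4-q}$.

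\begin{theorem}\label{thmfourfolds}
Theorem~\ref{thmmain} holds in case \textup{(3)}.
\end{theorem}

\begin{proof}
The Hodge numbers of $\tH^0$ and $\tH^1$ are the sums $\sum_{q-p=i}h^{p,q}$. For $i=4,3,2,1,0$ they are
\[
h^{0,4},\qquad 2h^{0,3},\qquad 2h^{0,2}+h^{1,3},\qquad 2h^{0,1}+2h^{1,2},\qquad 2+2h^{1,1}+h^{2,2}.
\]
They agree for $X$ and $Y$ by Theorem~\ref{thmisometry}. Since $h^{0,1}$ and $h^{0,2}$ agree by assumption, it suffices to show that $h^{2,2}-2h^{1,1}$ agrees too. For this we use the signature, following \cite{Ant26,Abu26,Kon26}.

Let $A^p\subset H^{2p}(X,\bbR)$ be the space of real $(p,p)$-classes. Then $A=\bigoplus_pA^p$ is the space of real $(0,0)$-classes of $\tH^0(X)$. By Theorem~\ref{thmisometry}, the symmetric form $Q(a,b)=\langle a,b\rangle+\langle b,a\rangle$ on $A$ has the same signature for $X$ and $Y$.

By \eqref{eqtriangular}, $Q$ vanishes on $A^p\times A^q$ for $p+q>4$, and on $A^p\times A^{4-p}$ it is the perfect pairing $2(-1)^p\int_Xab$. So $Q$ is nondegenerate, and $I=A^3\oplus A^4$ is isotropic with $I^\perp=A^2\oplus I$. The signature of $Q$ is thus that of the intersection form on $I^\perp/I\simeq A^2$. By the Hodge--Riemann relations, this form is positive, negative, and positive definite, respectively, on the summands of the orthogonal Lefschetz decomposition
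\[
A^2=A^2_{\mathrm{prim}}\oplus\eta A^1_{\mathrm{prim}}\oplus\bbR\eta^2.
\]
Its signature is therefore $(h^{2,2}-h^{1,1})-(h^{1,1}-1)+1=h^{2,2}-2h^{1,1}+2$.
\end{proof}

\begin{thebibliography}{BRTV18}

\bibitem[Abu17]{Abu17} R.~Abuaf, \emph{Homological units}, Int. Math. Res. Not. IMRN (2017), 6943--6960.

\bibitem[Abu26]{Abu26} R.~Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem[ADF17]{ADF17} A.~Asok, B.~Doran, and J.~Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. IMRN (2017), 1890--1925; arXiv:1408.0413.

\bibitem[Ant26]{Ant26} B.~Antieau, blog post on the derived invariance of Hodge numbers of fourfolds, 2026. Cited after \cite{Kon26} and \cite{Abu26}; the latter describes the origin of the argument.

\bibitem[Bei78]{Bei78} A.~Beilinson, \emph{Coherent sheaves on $\bbP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

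\bibitem[BFM75]{BFM75} P.~Baum, W.~Fulton, and R.~MacPherson, \emph{Riemann--Roch for singular varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 101--145.

\bibitem[BRTV18]{BRTV18} A.~Blanc, M.~Robalo, B.~To\"en, and G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. \textbf{5} (2018), 651--747.

\bibitem[Cal05]{Cal05} A.~C\u{a}ld\u{a}raru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005), 34--66.

\bibitem[dCM05]{dCM05} M.~A.~de~Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{38} (2005), 693--750.

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

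\bibitem[FM81]{FM81} W.~Fulton and R.~MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. \textbf{31} (1981), no.~243.

\bibitem[Huy06]{Huy06} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Ive76]{Ive76} B.~Iversen, \emph{Local Chern classes}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{9} (1976), 155--169.

\bibitem[Jou73]{Jou73} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 293--316.

\bibitem[Kle05]{Kle05} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc., 2005.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kon26]{Kon26} A.~Konovalov, \emph{Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties}, arXiv:2611.01508.

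\bibitem[MS74]{MS74} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Princeton University Press, 1974.

\bibitem[Muk87]{Muk87} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[PS11]{PS11} M.~Popa and C.~Schnell, \emph{Derived invariance of the number of holomorphic $1$-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 527--536.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Toe07]{Toe07} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

\end{thebibliography}

\end{document}
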